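# Pointwise Bounds on False Discovery Proportions Survive Monotone Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bound on the false discovery proportion (FDP) of a data-driven selection is usually read off an envelope that holds at all thresholds at once. Such a bound pays for every threshold that was not chosen. We prove that a large class of selection rules needs no such payment. Suppose an analyst inspects pooled calibration and test units one at a time, in any adaptive order, and that worse evidence never leads to a larger inspected set. Then the bound designed for a set fixed in advance remains valid in finite samples, at the same confidence level. The class contains step-down rules, unions of any number of them, and region-growing rules. The theorem applies to conformal selection, conformal outlier detection and knockoffs. It is sharp: dropping either monotonicity or sequential inspection forces a simultaneous envelope. The proof rests on the skew Bollobás inequality. As an application, we solve a problem posed by Song, Jin and Candès. We give a finite-sample bound on the FDP of conformal Benjamini–Hochberg selection that matches the true quantile of that FDP up to $o_P(N^{-1/2})$, where $N$ is the sample size, for every distribution and almost every nontrivial nominal level. No fixed envelope has this property.

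## 1 Introduction

Conformal inference compares $m$ test units with $n$ calibration units and selects the test units that stand out. We write $N=n+m$. If $\mathcal R$ is the selected set and $\mathcal H_0$ is the set of null test units, the quantity of interest is

$$\mathrm{FDP}(\mathcal R)=\frac{|\mathcal R\cap\mathcal H_0|}{1\vee|\mathcal R|}.$$

Two problems motivate our work.

**Outlier detection.** The calibration units are inliers, and a selection is false if it is an inlier too [BCL+23]. An analyst often runs several detectors, follows each ranked list for as long as it looks productive, and pools the results.

**Drug discovery.** The calibration compounds have measured activities, and a selection is false if its activity misses a target [JC23]. Here one may rank candidates with several models, or move outward from regions of chemical space that look good.

In both problems, let $C$ be the number of calibration nulls in the selection region. If the region is fixed in advance, the number of false discoveries is at most a beta-binomial quantile $q_\delta(C)$ with probability at least $1-\delta$. We call this the *pointwise bound*. For a data-driven region, Song, Jin and Candès [SJC26] replace $q_\delta$ by an envelope that holds at all thresholds.

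**Limitations of existing methods.** Simultaneous validity has two costs.

- *A wider margin at the threshold actually used.* For $\delta=0.1$ and large samples, the pointwise bound lies $1.28$ standard deviations above the mean. The Kolmogorov–Smirnov envelope lies at least $\sqrt{2\log 10}\approx2.15$ above it, which takes $2.8$ times as much data to offset. Reshaping an envelope can remove the loss at one location at most (Proposition 3). The conclusion of [SJC26] asks for tighter bounds at the Benjamini–Hochberg (BH) threshold.
- *A further cost for several lists.* Applying an envelope to each list requires splitting $\delta$ among the lists and adding their margins.

We show that both costs are avoidable for a broad class of rules. Our contributions are as follows.

- **An optional stopping theorem for the pointwise bound** (Theorem 1). The bound is valid after any *monotone exploration*. It has no correction term and does not depend on the number of lists, models or steps.
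- **A converse** (Theorem 2). The pointwise bound is the smallest nondecreasing function of $C$ with this property. A bound that also covers non-monotone explorations, or monotone rules that look ahead, must be an envelope.
- **A sharp bound at the BH threshold** (Theorem 7). It is valid in finite samples under exchangeability. Asymptotically it equals the quantile that an oracle knowing the data distribution would report.

## 2 Related work

**Conformal inference for multiple testing.** Conformal p-values were combined with BH [BH95] for outlier detection in [BCL+23, MLMR24] and for selection in [JC23]. Their joint null law is a Pólya urn [GBR24]. Our practice of hiding each unit's role until it is inspected follows the masking idea of [LF18, GJNR25].

**Post hoc FDP bounds.** Simultaneous bounds are developed in [BNR20, KR20, GHS21], and for conformal p-values in [GBR24, SJC26]. To our knowledge, the existing finite-sample bounds on the FDP of the list returned by conformal BH or the knockoff filter evaluate a simultaneous band at the selected threshold [KR20, ELF+23, SJC26]. The bounds of [KR20] allow adaptive orders, but they hold along the whole path and pay for doing so.

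**Step-down control of the FDP.** The closest results use pointwise critical values to keep the FDP below a prescribed level [LR05, GR07, LEE+23]. In particular, [LEE+23] does this for one fixed list of knockoff statistics. These proofs identify a first index at which an error can occur, and that index does not depend on the null data. There is no such index when the order of inspection adapts to the data, or when several lists stop at separate random depths.

**Inference after sequential sampling.** Confidence limits after a boundary crossing go back to [Sie78]. Monotone sampling rules determine the sign of the bias of a sample mean [SRR19], whereas we need control of the whole tail. For independent trials in one fixed order, our theorem reduces to a Neyman–Pearson comparison, and we do not claim that case as new. Our contribution is the treatment of arbitrary adaptive orders, sampling without replacement, and an unknown null set whose complement also steers the rule.

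The combinatorial tool is the set-pair inequality of [Lov77, Fra82, Kal84]. The localization step in Theorem 7 is in the spirit of [BB94, ZF24].

## 3 Basic properties of explorations

### 3.1 The pointwise bound

Let $I$ be a set of $N$ units. Unit $i$ has a *role* $\xi_i$, equal to $1$ for a test unit and $0$ for a calibration unit. A fixed subset $H\subseteq I$ consists of the null units. Sections 5 and 6 reduce the conformal problems to the following model.

**Assumption 1.** The vector $\xi$ is uniform among the elements of $\{0,1\}^I$ with $m$ ones and $n$ zeros.

For $A\subseteq I$, put

$$R(A)=\sum_{i\in A}\xi_i,\qquad V(A)=\sum_{i\in A\cap H}\xi_i,\qquad C(A)=\sum_{i\in A\cap H}(1-\xi_i).$$

These count the discoveries, the false discoveries and the calibration nulls in $A$. In the applications, only $V$ is unobserved.

Arrange $m$ ones and $n$ zeros uniformly at random. Let $B_c$ be the number of ones before the $(c+1)$st zero, with $B_n=m$. For $c<n$, its law is beta-binomial with parameters $(m;c+1,n-c)$. Define

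$$q_\delta(c)=q_\delta(c;n,m)=\min\{v:\mathbb P(B_c>v)\le\delta\}.$$

This is nondecreasing in $c$. It is also nondecreasing in $m$, because deleting a randomly chosen one from a uniform arrangement leaves a uniform arrangement.

An *envelope* is a nondecreasing function $g\ge0$ such that

$$\mathbb P\big(B_c\le g(c)\text{ for all }c\big)\ge1-\delta .$$

Since $B_c$ is distributed as the number of null conformal p-values that are at most $(c+1)/(n+1)$, this is the discrete form of the object constructed in [SJC26].

### 3.2 Monotone explorations

**Definition.** An *exploration* opens units one at a time, and opening unit $i$ reveals $\xi_i$. The next unit to open, or the decision to stop, is a function of what has been revealed. The procedure is defined for every $\xi\in\{0,1\}^I$, with $n$ and $m$ treated as constants. Let $S(\xi)$ be the set of opened units. The exploration is *monotone* if

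$$\xi\le\xi'\quad\Longrightarrow\quad S(\xi)\subseteq S(\xi').$$

Thus meeting a candidate in place of a calibration unit never makes the analyst retreat. To give examples, fix $\alpha\in(0,1)$ and let

$$D(A)=\frac{m\,(1+C(A))}{n+1}-\alpha R(A).\tag{1}$$

The inequality $D(A)\le0$ says that the conformal estimate of the FDP of $A$ is at most $\alpha$. Note that $D(A)$ is nonincreasing in $\xi$.

1. **Step-down.** Fix a ranking and a depth $s$. Open the first $s+1$ units, and continue until the opened prefix has $D>0$. Any boundary depending on the length of the prefix can replace $0$.
2. **Unions.** Run any number of monotone explorations and open everything that one of them opens. They may use different models and may overlap.
3. **Region growing.** Fix a seed set and a collection of pairs $(A,A')$, such as neighbouring clusters or nodes of a hierarchy. Open the seeds. Whenever all of $A$ is open and $D(A)\le0$, open $A'$. Stop when nothing new can be opened.

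In each case, induction on the steps shows that a unit opened under $\xi$ is also opened under every $\xi'\ge\xi$.

## 4 Main results

### 4.1 Validity of the pointwise bound

**Theorem 1.** *Under Assumption 1, let $S$ be an exploration for which $|S(\xi)\cap H|$ is nondecreasing in $\xi$. This holds for every monotone exploration. Then, for every $\delta\in(0,1)$,*

$$\mathbb P\big(V(S)\le q_\delta(C(S))\big)\ge1-\delta .$$

Computing the bound requires only the count $C(S)$, and no description of the rule. On the event in the theorem, *every* set $\mathcal R$ of test units satisfies

$$\mathrm{FDP}(\mathcal R)\le\frac{q_\delta(C(S))+|\mathcal R\setminus S|}{1\vee|\mathcal R|}.\tag{2}$$

This is the usual interpolation [BNR20, GHS21]. The reported set can therefore be edited freely after the exploration.

The proof has two steps. First, we show that the chance of opening more than $k$ null units increases with the number of test units among the first $k$. There is no direct pathwise comparison here, because changing one role changes which units are opened later. The set-pair inequality supplies the comparison. Second, we show that this monotonicity prevents the error probability from rising when the exploration opens one more null unit.

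### 4.2 What an envelope pays for

A *rule* is any map $\xi\mapsto S(\xi)\subseteq I$. Call a function $g$ *valid* for a class of rules if $\mathbb P(V(S)\le g(C(S)))\ge1-\delta$ for every $H$ and every rule in the class. A *monotone prefix rule* returns the first $t(\xi)$ units of a fixed ranking, with $t$ nondecreasing in $\xi$. It may look at all the roles.

**Theorem 2.** *Under Assumption 1, let $g\ge0$ be nondecreasing.*

1. *$g$ is valid for monotone explorations if and only if it is valid for fixed sets, if and only if $g\ge q_\delta$.*
2. *$g$ is valid for all explorations if and only if it is an envelope.*
3. *$g$ is valid for monotone prefix rules if and only if it is an envelope.*

So monotonicity and sequential inspection together remove the whole cost of simultaneity, while neither removes any of it alone. The next result shows that this cost is substantial.

**Proposition 3.** *Let $n/N\to\rho\in(0,1)$.*

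1. *$\mathbb P(B_c\le q_\delta(c)\text{ for all }c)\to0$.*
2. *Let $g_N$ be envelopes. Call $\theta\in(0,1)$ tight if $g_N(c_N)\le q_\delta(c_N)+o(\sqrt N)$ for some sequence with $c_N/n\to\theta$. Then at most one $\theta$ is tight.*

### 4.3 Independent signs and knockoffs

For knockoff statistics, let $\xi_i=1$ when the $i$th statistic is positive. Given the magnitudes and the non-null signs, the null signs are independent fair coins [BC15, CFJL18].

**Corollary 4.** *Suppose $(\xi_i)_{i\in H}$ are i.i.d. Bernoulli$(p)$, with $0<p<1$, given the other roles. Let $S$ be an exploration that is monotone in these coordinates. With probability at least $1-\delta$,*

$$V(S)\le q^{\mathrm{NB}}_\delta\big(|\{i\in S:\xi_i=0\}|\big).$$

*Here $q^{\mathrm{NB}}_\delta(c)$ is the $(1-\delta)$-quantile of the number of successes before the $(c+1)$st failure in Bernoulli$(p)$ trials.*

## 5 FDP bounds in outlier detection

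### 5.1 Setup

There are $n$ calibration inliers and $m$ test points, of which an unknown number $m_0$ are inliers. We assume that the $n+m_0$ inliers are exchangeable conditionally on the outliers. This holds in the independent model of [BCL+23, SJC26].

The analyst receives the $N$ feature vectors in uniformly random order, with their roles hidden. Any number of detectors may be fitted to this pooled sample and to independent training data. The analyst then explores.

### 5.2 Bounding the number of false selections

**Corollary 5.** *Suppose the analyst's rule is a monotone exploration for every value of the shuffled sample and the training data. Then*

$$\mathbb P\big(V(S)\le q_\delta(C(S);n,m)\big)\ge1-\delta .$$

*If $\mathbb P(\hat m_0\ge m_0)\ge1-\eta$, then $m$ can be replaced by $\hat m_0$ at confidence level $1-\delta-\eta$.*

For example, one can run a step-down rule on each of a thousand detectors and report the union. The bound is the one that would apply had that union been fixed in advance.

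## 6 Bounding the FDP in conformal selection

### 6.1 Setup

Let the triples $(X_i,Y_i,b_i)$, $i\le N$, be exchangeable. A unit is null if $Y_i\le b_i$, and is a *hit* otherwise. Outcomes are observed only for the $n$ calibration units.

The analyst receives all the pairs $(X_i,b_i)$ in uniformly random order, together with any independent side information. Opening a unit reveals its role and, for a calibration unit, its outcome. For fixed data, what is revealed is a function of $\xi_i$, so the analyst's rule is an exploration.

### 6.2 Methodology

**Corollary 6.** *Each of the following bounds holds with probability at least $1-\delta$.*

1. *If the rule is monotone for every value of the data, then $V(S)\le q_\delta(C(S);n,m)$.*
2. *Suppose the calibration hits are revealed at the outset and used in any way, and the rule is monotone in the roles of the null units. Then $V(S)\le q_\delta(C(S);n_0,m)$, where $n_0$ is the number of calibration nulls.*

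Part 2 allows the score to be trained on the calibration hits, and allows the search to expand around them.

Both parts extend to a known covariate shift by rejection sampling, as in [PDLB22]. Suppose the two samples are independent and i.i.d., with test-to-calibration likelihood ratio $w(x)\le\bar w$. Keep each calibration unit independently with probability $w(X_i)/\bar w$. Given the keep indicators and the discarded units, the kept units and the test units are i.i.d. The corollary then applies with the discarded units as side information.

### 6.3 The Benjamini–Hochberg threshold

Rank the pooled units by a score that depends on $(X_i,b_i)$ and is trained on separate data. Put the most promising first and break ties at random. Write $R_t,V_t,C_t,D_t$ for the values of $R,V,C,D$ on the first $t$ units.

With the clipped score of [JC23], the nonrandomized conformal p-value of a test unit in position $t$ is $(1+C_t)/(n+1)$. Hence BH at level $\alpha$ selects the test units among the first

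$$T=\max\{t:D_t\le0\}$$

positions, with $T=0$ if there is no such $t$. Its FDP is $\mathrm{FDP}_{\rm BH}=V_T/(1\vee R_T)$.

BH looks ahead, so Theorem 1 does not apply to it directly. We track it by a step-down rule restarted at a point where $D_t$ is clearly negative. Let

$$\tau(s)=\min\{t>s:D_t>0\},$$

with $\tau(s)=N$ if there is no such $t$. Fix a depth $s_0$ and a number $\eta\in[0,\delta)$, and put

$$h=\Big(\alpha+\frac m{n+1}\Big)\sqrt{\frac m2\log\frac{2N}\eta},$$

with $h=\infty$ when $\eta=0$. For $j\in\{1,3\}$, let $s_j$ be the largest $t\ge s_0$ with $D_t\le-jh$, or $s_0$ if there is none. Our bound is

$$\widehat{\mathrm{FDP}}=\frac{q_{\delta-\eta}(C_{\tau(s_1)})+(R_T-R_{\tau(s_3)})_+}{1\vee R_T}.\tag{3}$$

For $\eta=0$ this is just (2) for a step-down rule. Taking $\eta>0$ handles FDP curves that cross $\alpha$ more than once.

To describe the bound for i.i.d. data, let $U\sim\mathrm{Unif}[0,1]$ be the population rank of a unit, with small values the most promising. Let $F_0(u)=\mathbb P(Y\le b,\ U\le u)$. Call $\alpha$ *nontrivial* if

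$$\inf_{0<u\le1}\frac{F_0(u)}u<\alpha<F_0(1).$$

For such $\alpha$, define

$$u_*=\max\{u:F_0(u)\le\alpha u\}\in(0,1),\qquad \sigma_N^2=\frac{\alpha(1-\alpha u_*)}{u_*}\Big(\frac1n+\frac1m\Big).$$

Let $z_\delta$ be the upper $\delta$-quantile of the standard normal law.

**Theorem 7.**

1. *Under exchangeability, $\mathbb P(\mathrm{FDP}_{\rm BH}\le\widehat{\mathrm{FDP}})\ge1-\delta$ for all $n$, $m$ and $\alpha$.*
2. *Fix any distribution and score, and let the units be i.i.d. Let $n/N\to\rho\in(0,1)$, $s_0=o(N)$ and $\eta=\delta/N$. For Lebesgue-almost every nontrivial $\alpha$, namely whenever $F_0'(u_*)$ exists and exceeds $\alpha$,*

$$\frac{\mathrm{FDP}_{\rm BH}-\alpha}{\sigma_N}\Rightarrow\mathcal N(0,1),\qquad \widehat{\mathrm{FDP}}=\alpha+z_\delta\sigma_N+o_P(N^{-1/2}).$$

*In particular, the coverage tends to exactly $1-\delta$.*

An envelope bound $g_N(C_T)/R_T$ has the same expansion only if $\alpha u_*$ is tight. By Proposition 3, a given sequence of envelopes can achieve this for at most one value of $\alpha u_*$. The bound (3) achieves it whatever that value is.

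## 7 Conclusion

Adaptivity alone does not require simultaneous inference. If the analyst inspects the data sequentially and never expands a selection because of bad news, the fixed-set bound remains valid. This holds however many lists are combined, and it yields an asymptotically exact bound for conformal BH.

The results have limits.

- Monotonicity concerns what the rule would have done on other data, so it cannot be checked from one run.
- Choosing the best of several explorations is covered only through the bound for their union.
- Our optimality statements concern functions of $C$ and the unconditional quantile of the FDP. Bounds that use predicted hit probabilities may be narrower.
- Rejection sampling discards data, so we do not claim efficiency under covariate shift.
- We report no numerical experiments.

## A Proofs for Section 4

### A.1 Two combinatorial lemmas

The first lemma is the skew Bollobás inequality [Lov77, Fra82, Kal84]. We include its standard proof.

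**Lemma 8.** *Let $(P_i,Q_i)$, $i\le r$, be pairs of disjoint sets with $|P_i|=s$ and $|Q_i|=k-s$. If $P_i\cap Q_j\ne\emptyset$ whenever $i<j$, then $r\le\binom ks$.*

*Proof.* Assign to the elements vectors in $\mathbb R^k$, any $k$ of which are linearly independent. Let $\omega_i$ and $\omega_i'$ be the exterior products of the vectors of $P_i$ and of $Q_i$. Then $\omega_i\wedge\omega_i'\neq0$, and $\omega_i\wedge\omega_j'=0$ for $i<j$.

Suppose $\sum_i\lambda_i\omega_i=0$, and let $j$ be the largest index with $\lambda_j\ne0$. Wedging with $\omega_j'$ gives a contradiction. So the $\omega_i$ are linearly independent in $\Lambda^s\mathbb R^k$, which has dimension $\binom ks$. ∎

A *$k$-tree* is a binary decision tree that queries exactly $k$ distinct coordinates along every path and has leaves labelled $0$ or $1$. Its leaves correspond to the answer strings in $\{0,1\}^k$. Its *profile* $a(s)$ is the fraction of leaves labelled $1$ among the $\binom ks$ leaves whose answer string has $s$ ones.

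**Lemma 9.**

1. *If two $k$-trees compute functions $f\le f'$, and $f'$ is nondecreasing, then their profiles satisfy $a\le a'$.*
2. *The profile of a $k$-tree that computes a nondecreasing function is nondecreasing.*

*Proof.* (1) Fix $s$. For a leaf, let $P$ and $Q$ be the sets of coordinates answered $1$ and $0$ on its path. Order the leaves of each tree so that, at the node where two paths separate, the path answering $1$ comes first.

Consider only leaves with $s$ ones. List the leaves of the first tree that are labelled $1$, followed by the leaves of the second tree that are labelled $0$. Take an earlier leaf $(P,Q)$ and a later leaf $(\tilde P,\tilde Q)$. We claim that $P\cap\tilde Q\neq\emptyset$.

- If they belong to the same tree, the coordinate at which their paths separate lies in $P\cap\tilde Q$.
- Otherwise, suppose $P\cap\tilde Q=\emptyset$. Let $x$ equal $1$ exactly on $P$, and let $\tilde x$ equal $0$ exactly on $\tilde Q$. Then $x\le\tilde x$. The input $x$ reaches the earlier leaf and $\tilde x$ reaches the later one. Hence $1=f(x)\le f'(x)\le f'(\tilde x)=0$, a contradiction.

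Lemma 8 now gives $\binom ks\{a(s)+1-a'(s)\}\le\binom ks$, so $a(s)\le a'(s)$.

(2) We use induction on $k$. The case $k=0$ is trivial. The two subtrees below the root are $(k-1)$-trees computing nondecreasing functions $f_0\le f_1$. Their profiles $a_0,a_1$ are nondecreasing by induction, and $a_0\le a_1$ by part 1. Since

$$k\,a(s)=s\,a_1(s-1)+(k-s)\,a_0(s),$$

we have, for $0\le s<k$,

$$k\{a(s+1)-a(s)\}=s\{a_1(s)-a_1(s-1)\}+(k-s-1)\{a_0(s+1)-a_0(s)\}+\{a_1(s)-a_0(s)\}\ge0 .$$

Terms with an argument out of range have coefficient zero. ∎

### A.2 Proof of Theorem 1

**Step 1: reordering.** Let $\ell=|H|$, $K=|S\cap H|$ and $y=(\xi_i)_{i\notin H}$. List the null units in the order in which they are opened, followed by the unopened null units in a fixed order. Let $e=(e_1,\dots,e_\ell)$ be their roles, and put $W_k=e_1+\dots+e_k$.

For fixed $y$, the unit in place $j$ is determined by $e_1,\dots,e_{j-1}$. So $(\xi_i)_{i\in H}\mapsto e$ is a bijection that preserves the number of ones. Therefore $(e,y)$ is a uniform arrangement of $m$ ones and $n$ zeros. Moreover,

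$$V(S)=W_K,\qquad C(S)=K-W_K .$$

This step does not use monotonicity.

**Step 2: reduction to a telescoping sum.** For $w$ in the support of $W_k$, let $\varphi_k(w)$ be

$$\frac{\delta-\mathbb P(W_k>w)}{\mathbb P(W_k=w)}$$

truncated to $[0,1]$. This is the randomized upper-tail test of exact size $\delta$. Thus $\mathbb E\varphi_k(W_k)=\delta$ and $\varphi_0(0)=\delta$.

In any arrangement, $B_c\ge v$ holds exactly when the first $c+v$ symbols contain at least $v$ ones. Hence

$$v>q_\delta(c)\iff\mathbb P(B_c\ge v)\le\delta\iff\mathbb P(W_{c+v}\ge v)\le\delta .\tag{4}$$

So $V(S)>q_\delta(C(S))$ implies $\varphi_K(W_K)=1$. It suffices to prove $\mathbb E\varphi_K(W_K)\le\delta$. We have

$$\mathbb E\varphi_K(W_K)=\delta+\sum_{k=0}^{\ell-1}\mathbb E\Big[\mathbf 1\{K>k\}\big(\varphi_{k+1}(W_{k+1})-\varphi_k(W_k)\big)\Big].\tag{5}$$

Fix $k<\ell$. We show that the $k$th summand is at most zero.

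**Step 3: the probability of continuing.** For fixed $y$, the answers $e_1,\dots,e_k$ determine whether the exploration asks for another null unit. So $\mathbf 1\{K>k\}$ is computed by a $k$-tree on the coordinates in $H$. Let $a(s,y)$ be its profile. By hypothesis, $\mathbf 1\{K>k\}$ is nondecreasing in all the roles. Lemma 9 then shows that $a(s,y)$ is nondecreasing in both $s$ and $y$.

Condition on $W_k=s$ and on $e_{k+1}$. Then $(e_1,\dots,e_k)$ is uniform among strings with $s$ ones. Independently of it, $(e_{k+2},\dots,e_\ell,y)$ is a uniform arrangement of $r=m-s-e_{k+1}$ ones in $N-k-1$ places.

Let $\bar a(s,r)$ be the mean of $a(s,y)$ under this last law. Turning a randomly chosen zero into a one couples the laws for $r$ and $r+1$ monotonically. So $\bar a$ is nondecreasing in both arguments.

Put $Z=W_k+W_{k+1}$, so that $W_k=\lfloor Z/2\rfloor$ and $W_{k+1}=\lceil Z/2\rceil$. For $x$ in the support of $Z$,

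$$\beta(x):=\mathbb P(K>k\mid Z=x)=\bar a\big(\lfloor x/2\rfloor,\ m-\lceil x/2\rceil\big).$$

In particular,

$$\beta(2s)=\bar a(s,m-s),\qquad\beta(2s+1)=\bar a(s,m-s-1),\qquad\beta(2s-1)=\bar a(s-1,m-s).$$

Hence **the value of $\beta$ at an even point is at least its value at each adjacent odd point** of the support.

**Step 4: the sign of the summand.** Let

$$\Delta(x)=\varphi_{k+1}(\lceil x/2\rceil)-\varphi_k(\lfloor x/2\rfloor),$$

so that $\mathbb E\Delta(Z)=0$. Choose $x_*$ with $\mathbb P(Z>x_*)\le\delta<\mathbb P(Z\ge x_*)$. Then $\varphi_k$ equals $1$ above $\lfloor x_*/2\rfloor$ and $0$ below it. Likewise, $\varphi_{k+1}$ equals $1$ above $\lceil x_*/2\rceil$ and $0$ below it. It follows that $\Delta(x)=0$ when $|x-x_*|\ge2$.

It remains to consider the points $x_*\pm1$, when they lie in the support.

- Suppose $x_*$ is even. The first term of $\Delta(x_*+1)$ is $1$, and the second term of $\Delta(x_*-1)$ is $0$. So $\Delta(x_*\pm1)\ge0$, while $\beta(x_*\pm1)\le\beta(x_*)$.
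- Suppose $x_*$ is odd. The second term of $\Delta(x_*+1)$ is $1$, and the first term of $\Delta(x_*-1)$ is $0$. So $\Delta(x_*\pm1)\le0$, while $\beta(x_*\pm1)\ge\beta(x_*)$.

In both cases, $(\beta(x)-\beta(x_*))\Delta(x)\le0$ throughout the support. The $k$th summand of (5) therefore equals

$$\mathbb E[\beta(Z)\Delta(Z)]=\mathbb E\big[(\beta(Z)-\beta(x_*))\Delta(Z)\big]\le0 .\qquad∎$$

### A.3 Proof of Theorem 2

(1) If $g\ge q_\delta$, Theorem 1 gives validity for monotone explorations, and these include fixed sets.

Conversely, suppose $g(c)<q_\delta(c)$ for some $c$, so that $q_\delta(c)\ge1$. Let $S=H$ be a fixed set of size $c+q_\delta(c)$. The event $\{C(S)\le c\}=\{V(S)\ge q_\delta(c)\}$ has probability $\mathbb P(B_c\ge q_\delta(c))>\delta$. On this event, $V(S)>g(c)\ge g(C(S))$. So $g$ is not valid for fixed sets.

(2) and (3) Suppose $g$ is an envelope. For an exploration, use the uniform arrangement $(e,y)$ from Step 1 above. For a prefix rule, list the null roles in the order of the ranking, followed by the other roles. In either arrangement $V(S)\le B_{C(S)}$, so $g$ is valid.

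Conversely, take $H=I$ and a fixed ranking, and let $V_t,C_t$ be the counts on the first $t$ units. Then

$$\{V_t>g(C_t)\text{ for some }t\}=\{B_c>g(c)\text{ for some }c\}.$$

Stopping at the first such $t$, or at $N$ if there is none, is an exploration. Returning the last such $t$, or $0$ if there is none, is a monotone prefix rule. This is because $V_t$ is nondecreasing in $\xi$ and $g(C_t)$ is nonincreasing in $\xi$. Each of the two rules fails exactly on the displayed event. So validity for either class forces $g$ to be an envelope. ∎

### A.4 Proof of Proposition 3

Generate the arrangement from two independent uniform samples of sizes $m$ and $n$, with empirical distribution functions $\hat F$ and $\hat G$. Let $\zeta_c$ be the $(c+1)$st smallest point of the second sample. Then

$$B_c-\frac{m(c+1)}n=m(\hat F-\hat G)(\zeta_c).$$

Put $r_N=m\sqrt{1/n+1/m}$. If $c_N/n\to\theta\in(0,1)$, then $\zeta_{c_N}\to\theta$ in probability. Donsker's theorem gives

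$$\frac{B_{c_N}-mc_N/n}{r_N}\Rightarrow\mathbb B(\theta),$$

where $\mathbb B$ is a Brownian bridge. The convergence is joint over finitely many such sequences. Consequently, if $\delta_N\to\delta$,

$$q_{\delta_N}(c_N)=\frac{mc_N}n+z_\delta\, r_N\sqrt{\theta(1-\theta)}+o(\sqrt N).\tag{6}$$

(1) For any finite set of values $\theta$, the limit superior of the probability in question is at most the probability that $\mathbb B(\theta)\le z_\delta\sqrt{\theta(1-\theta)}$ at all of them. Let the set increase to a dense subset of $(0,1)$. The latter probability tends to zero by the law of the iterated logarithm at $\theta=0$.

(2) Suppose two distinct values are tight. Then the limit superior of the coverage of $g_N$ is at most the probability that two standard normal variables, with correlation less than one, are both at most $z_\delta$. This is less than $1-\delta$, a contradiction. ∎

### A.5 Proof of Corollary 4

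Condition on the non-null roles, so that the rule is a monotone exploration of $H$. Add dummy units that are never opened, to make $N$ units in all. Draw the roles as in Assumption 1 with $m=\lfloor pN\rfloor$, and write $\mathbb P_N$ for this law.

As $N\to\infty$, the roles on $H$ converge in law to i.i.d. Bernoulli$(p)$ variables. Also, $\pi_N(k,v):=\mathbb P_N(W_k\ge v)$ converges to $\pi(k,v):=\mathbb P(\mathrm{Bin}(k,p)\ge v)$ for each of the finitely many pairs $(k,v)$. By Theorem 1 and (4), for every small $\varepsilon>0$,

$$\mathbb P\big(\pi(K,V(S))\le\delta\big)\le\limsup_N\mathbb P_N\big(\pi_N(K,V(S))\le\delta+\varepsilon\big)\le\delta+\varepsilon .$$

As in (4), the event on the left is $\{V(S)>q_\delta^{\mathrm{NB}}(C(S))\}$. Let $\varepsilon\to0$. Finally, $C(S)$ is at most the number of zeros in $S$, and $q^{\mathrm{NB}}_\delta$ is nondecreasing. ∎

## B Proofs for Section 5

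*Proof of Corollary 5.* Condition on the training data, the shuffled sample and the set $H$ of positions holding inliers. The roles outside $H$ all equal $1$. By conditional exchangeability, the roles on $H$ are a uniform arrangement of $m_0$ ones and $n$ zeros.

The rule induces a monotone exploration of $H$. Theorem 1, applied with $I=H$, gives $V(S)\le q_\delta(C(S);n,m_0)$ with probability at least $1-\delta$. Both claims follow because $q_\delta$ is nondecreasing in its last argument. ∎

## C Proofs for Section 6

### C.1 Proof of Corollary 6

By exchangeability, the shuffled triples have the same law whichever permutation was drawn. They are therefore independent of the permutation, and hence of $\xi$. Condition on them and on the side information. Then $H$ is fixed and Assumption 1 holds, so part 1 is Theorem 1.

For part 2, condition also on the roles outside $H$. This fixes the calibration hits and $n_0$. The roles on $H$ are then a uniform arrangement of $n_0$ zeros and some number $m_0\le m$ of ones. We conclude as in Appendix B. ∎

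### C.2 Proof of Theorem 7, part 1

Condition on the shuffled data and the ranking, so that Assumption 1 holds. Let $d_t=\mathbb ED_t$. By (1),

$$D_t-d_t=-\sum_{i\le t}\Big(\alpha+\frac m{n+1}\mathbf 1\{i\in H\}\Big)\Big(\xi_i-\frac mN\Big).$$

Up to sign, this is the centred sum of a sample of size $m$, drawn without replacement from $N$ numbers in $[0,\kappa]$, where $\kappa=\alpha+m/(n+1)$. Hoeffding's inequality for such samples [Hoe63, Section 6] gives

$$\mathbb P(|D_t-d_t|>h)\le2e^{-2h^2/(m\kappa^2)}=\eta/N .$$

So the event $\mathcal E=\{\max_t|D_t-d_t|\le h\}$ has probability at least $1-\eta$.

Let $s_2$ be the largest $t\ge s_0$ with $d_t\le-2h$, or $s_0$ if there is none. Under our conditioning, $s_2$ is not random. Opening the first $\tau(s_2)$ units is thus a monotone exploration, although the analyst cannot compute it. By Theorem 1, with probability at least $1-\delta+\eta$,

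$$V_{\tau(s_2)}\le q_{\delta-\eta}(C_{\tau(s_2)}).$$

On $\mathcal E$ we have $s_3\le s_2\le s_1$, and hence $\tau(s_3)\le\tau(s_2)\le\tau(s_1)$. With probability at least $1-\delta$, therefore,

$$V_T\le V_{\tau(s_3)}+(R_T-R_{\tau(s_3)})_+\le q_{\delta-\eta}(C_{\tau(s_1)})+(R_T-R_{\tau(s_3)})_+ .\qquad∎$$

### C.3 Proof of Theorem 7, part 2

**Almost every level is regular.** The function $F_0$ is $1$-Lipschitz, so $\phi(u)=F_0(u)/u$ is locally Lipschitz on $(0,1]$. For measurable $E$, the outer measure of $\phi(E)$ is at most $\int_E|\phi'|$. Take $E$ to be the set where $\phi'$ is zero or does not exist. Then $\phi(E)$ is a null set.

For nontrivial $\alpha$, we have $\phi(u_*)=\alpha$ and $\phi>\alpha$ on $(u_*,1]$. If $\alpha\notin\phi(E)$, it follows that

$$\gamma:=F_0'(u_*)-\alpha=u_*\phi'(u_*)>0 .$$

From now on, fix a nontrivial $\alpha$ with $\gamma>0$.

**The three thresholds are close.** Let $t(u)$ be the number of pooled units with $U\le u$, and let $f(u)=F_0(u)-\alpha u$. The classes $\{U\le u\}$ and $\{Y\le b,\ U\le u\}$ are Donsker. Hence

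$$D_{t(u)}/m=f(u)+G_N(u)/\sqrt N,$$

where $\|G_N\|_\infty=O_P(1)$ and $G_N$ is asymptotically equicontinuous in $u$.

Choose $\varepsilon_0>0$ such that $[u_*-\varepsilon_0,u_*+\varepsilon_0]\subset(0,1)$ and, on this interval,

$$|f(u)-\gamma(u-u_*)|\le\gamma|u-u_*|/2 .$$

Write $x=\sqrt N(u-u_*)$ and $x_0=-G_N(u_*)/\gamma$. For a large constant $M$, the event $\|G_N\|_\infty<\gamma M/2$ has probability close to one. On it $|x_0|<M/2$, and the following hold.

- Uniformly over $|x|\le M$, we have $\sqrt N D_{t(u)}/m=\gamma(x-x_0)+o_P(1)$.
- For $M<|x|\le\varepsilon_0\sqrt N$, the quantity $D_{t(u)}$ has the sign of $x$.
- For $u\ge u_*+\varepsilon_0$ and large $N$, it is positive, because $f$ is bounded away from zero there.

Fix $\varepsilon>0$, and put

$$t_0=t(u_*-\varepsilon_0),\qquad t_\pm=t\big(u_*+(x_0\pm\varepsilon)/\sqrt N\big).$$

Since $M$ is arbitrary, with probability tending to one we have $D_t<0$ for $t_0\le t\le t_-$ and $D_t>0$ for $t\ge t_+$. Also $t_0\ge s_0$ and $D_{t_0}\le-3h$ with probability tending to one, because $f(u_*-\varepsilon_0)<0$ and both $s_0$ and $h$ are $o(N)$.

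On these events, $t_0\le s_3\le s_1<t_+$. So $T$, $\tau(s_1)$ and $\tau(s_3)$ all lie in $[t_-,t_+]$. Equicontinuity of the pooled empirical process gives $t_+-t_-=2\varepsilon\sqrt N+o_P(\sqrt N)$. As $\varepsilon$ is arbitrary,

$$\tau(s_1)-T=o_P(\sqrt N),\qquad\tau(s_3)-T=o_P(\sqrt N),\qquad T/N\to u_*\text{ in probability}.\tag{7}$$

**The expansions.** Put $\theta=F_0(u_*)=\alpha u_*\in(0,1)$. By (7), $C_T/n\to\theta$ and $R_T/m\to u_*$ in probability.

With probability tending to one, $0<T<N$. In that case $D_T\le0<D_{T+1}\le D_T+m/(n+1)$, and so

$$mC_T/n=\alpha R_T+O_P(1).\tag{8}$$

Equicontinuity and the central limit theorem give

$$\frac{V_T-mC_T/n}{r_N}=\frac{V_{t(u_*)}-mC_{t(u_*)}/n}{r_N}+o_P(1)\Rightarrow\mathcal N\big(0,\theta(1-\theta)\big),$$

with $r_N$ as in Appendix A.4. Note that $r_N\sqrt{\theta(1-\theta)}/(mu_*)=\sigma_N$. Dividing by $R_T$ and using (8) yields the normal limit for $\mathrm{FDP}_{\rm BH}$.

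The counts $C_t$ and $R_t$ change by at most one per step. By (6), (7) and (8), the numerator of (3) therefore equals

$$\alpha R_T+z_\delta\, r_N\sqrt{\theta(1-\theta)}+o_P(\sqrt N).$$

Dividing by $R_T$ gives the expansion of $\widehat{\mathrm{FDP}}$. The limit of the coverage follows from the two expansions. ∎
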